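# The sharp smoothing rate and analyticity radius of mild Navier–Stokes solutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dong and Du proved that mild Navier–Stokes solutions with data in $L^d(\mathbb R^d)$ satisfy $t^{m+n/2}\partial_t^m\nabla^nu\in L^{d+2}_{x,t}$. We show that, over data of norm at most $\varepsilon\ll1$, the supremum of this norm is $\varepsilon\,m!\,\big(\sqrt n+n/\sqrt{\log(1/\varepsilon)}\big)^n$, up to a factor $C^{m+n+1}$. For $d\ge3$ we determine the smallest possible analyticity radius to second order. For Sobolev data we improve the lower bound of Li and Zhang and prove that the new bound is optimal. This answers the question of Herbst and Skibsted on the optimality of their short-time constant.

## 1. Introduction

Let $d\ge2$ and $P=d+2$. We study mild solutions on $\mathbb R^d$:
$$u=e^{t\Delta}a+B(u,u),\qquad B(f,g)(t)=-\int_0^te^{(t-s)\Delta}\mathbb P\operatorname{div}(f\otimes g)(s)\,ds .$$
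Here $\mathbb P$ is the Leray projector and $\operatorname{div}(f\otimes g)=\sum_j\partial_j(f_jg)$. All data are divergence free. The data in Theorems 1–3 are real, while the proofs also use complex data. Put
$$[u]_{m,n,T}=\max_{|\alpha|=n}\big\|t^{m+n/2}\partial_t^m\partial_x^\alpha u\big\|_{L^P(\mathbb R^d\times(0,T))}.$$

Write $f[y](x)=f(x+iy)$. Let $\operatorname{rad}_pf$ be the supremum of those $r$ for which $f$ extends holomorphically to $\{|y|<r\}$ with $\sup_{|y|<r}\|f[y]\|_p<\infty$, and let $\operatorname{rad}=\operatorname{rad}_\infty$. The mean value inequality gives $\operatorname{rad}_p\le\operatorname{rad}$. The radius used in [HS, LZ] is $\operatorname{rad}_2$.

### Previous results

Dong and Du [DD] proved that $[u]_{m,n,T}<\infty$ if $a\in L^d$, $T<\infty$ and $u\in L^P(\mathbb R^d\times(0,T))$. Bounds of analytic type were obtained in space by Giga–Sawada [GS] and Germain–Pavlović–Staffilani [GPS], and in time by Dong–Zhang [DZ].

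For $d=3$, and for short times or small data, Wang, Gao and Xue [WGX] proved joint bounds with constants $C^{m+n}(m+n)^{m+n}$. They noted that the heat equation has the exponent $m+n/2$ in place of $m+n$, and left open whether their exponent can be improved.

For $a\in H^\gamma(\mathbb R^3)$ with $\frac12<\gamma<\frac32$, Herbst and Skibsted [HS] proved
$$\liminf_{t\to0}\frac{\operatorname{rad}_2u(t)}{\sqrt{t|\log t|}}\ge\sqrt{2\gamma-1}.\tag{1.1}$$
For $\gamma=\frac12$ they proved $\operatorname{rad}_2u(t)/\sqrt t\to\infty$. They asked whether these results are optimal. Extensions to parabolic systems and to $L^p$ data are in [CGZ, HZ, Z]. The best bound I know of for $H^\gamma$ data is that of Li and Zhang [LZ]: for all $\gamma>\frac12$,
$$\frac{(\operatorname{rad}_2u(t))^2}{t}-(2\gamma-1)|\log t|-(2\gamma-1)\log|\log t|\to+\infty\qquad(t\to0).\tag{1.2}$$

These results are all one-sided. Solutions with finite radius are known for model equations: the vector Burgers equation [HS], and the energy-cancelling models of Chen, Li, Nguyen and Zhang [CLNZ]. Those constructions do not cover the Navier–Stokes nonlinearity.

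### New results

**Theorem 1 (sharp form of the Dong–Du theorem).** Let $d\ge2$.

(a) If $0<T\le\infty$, $a\in L^d$, and $u\in L^P(\mathbb R^d\times(0,T))$ is a mild solution, then $[u]_{m,n,T}\le C_u^{m+n+1}m!\,n!$ for all $m,n\ge0$.

(b) There are $C,\varepsilon_0>0$, depending only on $d$, such that for $0<\varepsilon\le\varepsilon_0$ and all $m,n\ge0$ (with $0^0=1$),
$$C^{-(m+n+1)}\le\frac{\sup_{\|a\|_d\le\varepsilon}[u]_{m,n,\infty}}{\varepsilon\,m!\,\Big(\sqrt n+\dfrac n{\sqrt{\log(1/\varepsilon)}}\Big)^n}\le C^{m+n+1}.$$

(c) For each $T$ there are band-limited Schwartz data, arbitrarily small in $L^d$, with $\limsup_n([u]_{0,n,T}/n!)^{1/n}>0$.

Thus the heat-equation rate $n^{n/2}$ holds up to order $n\approx\log(1/\varepsilon)$ and fails beyond it. The upper bounds follow from a standard method. The main new content is the lower bounds.

**Theorem 2 (sharp radius for small data).** Let $d\ge3$ and $t>0$. As $\varepsilon\to0$,
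$$\inf_{\|a\|_d\le\varepsilon}\frac{(\operatorname{rad}u(t))^2}{4t}=\log\frac1\varepsilon+\log\log\frac1\varepsilon+O(1).$$
For $d=2$ the same lower bound holds, and the upper bound holds with error $O(\log\log\frac1\varepsilon)$. The upper bounds are realized by band-limited Schwartz data.

**Theorem 3 (sharp instantaneous radius).** Let $1<p<\infty$ and $\gamma\ge0$, and suppose $\sigma:=\frac12(\gamma+1-\frac dp)\ge0$. Let $H^{\gamma,p}$ be the Bessel potential space, and put
$$\Theta(t)=\sigma|\log t|+\big(1+\tfrac\gamma2\big)\log|\log t|\quad\text{if }\sigma>0,\qquad\Theta(t)=0\quad\text{if }\sigma=0.$$

(a) For $d\ge2$ and every $a\in H^{\gamma,p}$,
$$\frac{(\operatorname{rad}_pu(t))^2}{4t}-\Theta(t)\to+\infty\qquad(t\to0).$$

(b) Let $d\ge3$, and let $K$ be any function with $K(t)\to+\infty$ as $t\to0$. There are $a\in H^{\gamma,p}$ and $t_j\to0$ such that
$$\frac{(\operatorname{rad}u(t_j))^2}{4t_j}-\Theta(t_j)\le K(t_j).$$

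For $d=3$ and $p=2$, part (a) raises the coefficient of $\log|\log t|$ in (1.2) from $2\gamma-1$ to $2\gamma+4$. Its proof uses incompressibility, which [LZ] does not need. Part (b) shows that $2\gamma+4$ is optimal, and so is the constant in (1.1). It also shows that in the critical spaces $L^3$ and $H^{1/2}$ there is no universal rate in $\operatorname{rad}u(t)/\sqrt t\to\infty$.

### Method

The lower bound for the radius (§3) rests on the fact that, in a complex tube, the component of a solenoidal field in the direction of $y$ obeys a better bound than the other components.

For the upper bound (§4) we take a complex wave packet with spectrum in a half-space. Its Picard coefficients are holomorphic in the transverse frequency width $\rho$. At $\rho=0$ they satisfy an equation of Proudman–Johnson type [PJ] with a nonnegative interaction kernel. Subharmonicity, used as in Hartogs' theorem, carries the resulting lower bounds to $\rho>0$, and then to real data (§5).

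Half-space spectra were used for complex solutions in [LS, PMFB], and Fourier positivity for a model equation in [M]. Complex shifts linear in time come from [GK, CGZ]. Section 2 uses the parameter trick of Masuda and Angenent [A], and §3 uses a Nagumo-type weight.

### Standard facts

The Picard iterates are $u^{(0)}=0$ and $u^{(n+1)}=e^{t\Delta}a+B(u^{(n)},u^{(n)})$. For $a\in L^q$ with $d\le q<\infty$, they converge to the mild solution in $C([0,T];L^q)$ for small $T$. They do so for all $T$ if $q=d$ and $\|a\|_d$ is small [K, G].

Let $G_t$ and $\mathcal K_t$ be the kernels of $e^{t\Delta}$ and $e^{t\Delta}\mathbb P\operatorname{div}$. Then (see [DD, §§3–4])
$$\|e^{t\Delta}f\|_{L^P(\mathbb R^d\times(0,\infty))}\le C\|f\|_d,\qquad\|\mathcal K_t\|_r\le Ct^{-\frac12-\frac d2(1-\frac1r)}\quad(1\le r\le\infty).\tag{1.3}$$
We use Bernstein's inequalities, including $\|f[y]\|_r\le e^{M|y|}\|f\|_r$ when $f$ has spectrum in $\{|\xi|\le M\}$.

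Finally, put $S_tf(x)=\sqrt t\,f(\sqrt t\,x)$. The solution with datum $S_ta$ equals $S_t(u(t))$ at time $1$. Its radius at that time is $\operatorname{rad}u(t)/\sqrt t$.

## 2. Upper bounds for derivatives

Let $E=L^P(\mathbb R^d\times(0,T))$. For complex $|\zeta-1|<\frac12$ and $z\in\mathbb C^d$, define
$$A_{\zeta,z}(t)=G_{\zeta t}(\cdot+z\sqrt t)*a,$$
$$B_{\zeta,z}(f,g)(t)=-\zeta\int_0^t\mathcal K_{\zeta(t-s)}\big(\cdot+z(\sqrt t-\sqrt s)\big)*(f\otimes g)(s)\,ds.$$

For $\zeta$ in a compact subset of the right half-plane, $|G_{\zeta t}(x+z\sqrt t)|\le Ce^{C|z|^2}G_{Ct}(x)$. Also $\mathcal K_{\zeta\tau}=G_{(\zeta-1/4)\tau}*\mathcal K_{\tau/4}$ and $\sqrt t-\sqrt s\le\sqrt{t-s}$. So the kernel in $B_{\zeta,z}$ has $L^{P'}$ norm at most $Ce^{C|z|^2}(t-s)^{-1+1/P}$. By (1.3) and the Young and Hardy–Littlewood–Sobolev inequalities,
$$\|A_{\zeta,z}\|_E\le Ce^{C|z|^2}\|a\|_d,\qquad\|B_{\zeta,z}(f,g)\|_E\le Ce^{C|z|^2}\|f\|_E\|g\|_E.\tag{2.1}$$
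Both $A_{\zeta,z}$ and $B_{\zeta,z}$ are holomorphic in $(\zeta,z)$, being weakly holomorphic and locally bounded. For real $z$ and real $\zeta\le1$, the function $u(x+z\sqrt t,\zeta t)$ depends continuously on $(\zeta,z)$ in $E$ and solves
$$w=A_{\zeta,z}+B_{\zeta,z}(w,w).\tag{2.2}$$

**Proof of Theorem 1(a).** Split $(0,T)$ into finitely many intervals on which the $L^P$ norm of $u$ is small. The operator $I-B(u,\cdot)-B(\cdot,u)$ on $E$ is then block triangular, with diagonal blocks within $\frac12$ of the identity. Hence it is invertible.

By the implicit function theorem, (2.2) has a unique solution $w_{\zeta,z}$ near $u$ for $(\zeta,z)$ near $(1,0)$, and it is holomorphic in $(\zeta,z)$. It equals $u(x+z\sqrt t,\zeta t)$ for real parameters with $\zeta\le1$. Therefore, in distributions,
$$\partial_\zeta^m\partial_z^\alpha w_{\zeta,z}\big|_{(1,0)}=t^{m+|\alpha|/2}\partial_t^m\partial_x^\alpha u .$$
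Cauchy's estimates give (a). ∎

**The upper bound in Theorem 1(b).** Let $\|a\|_d\le\varepsilon$ and $T=\infty$. Put $r_\varepsilon=c\sqrt{\log(1/\varepsilon)}$ with $c$ small. By (2.1), equation (2.2) is solved by contraction for all $|z|<2r_\varepsilon$. The solution is holomorphic in $(\zeta,z)$, and
$$\|w\|_E\le Ce^{C|z|^2}\varepsilon,\qquad\|w-A_{\zeta,z}\|_E\le Ce^{C|z|^2}\varepsilon^2.$$
Apply Cauchy's estimates on $|\zeta-1|=\frac14$, $|z_i|=d^{-1/2}\min(\sqrt{n+1},r_\varepsilon)$. With $\Omega_n=\big(\sqrt n+n/\sqrt{\log(1/\varepsilon)}\big)^n$, this gives
$$[u]_{m,n,\infty}\le C^{m+n+1}\varepsilon\,m!\,\Omega_n,\qquad[u-e^{t\Delta}a]_{0,n,\infty}\le C^{n+1}\varepsilon^2\Omega_n.\tag{2.3}$$

## 3. The lower bound for the radius

**Proposition 4.** Let $1<p<\infty$, $q=\max(p,d)$ and $J\ge0$. There are $c_1,\Lambda_1>0$, depending only on $d,p,J$, with the following property.

Let $\Lambda\ge\Lambda_1$ and $\delta=c_1\Lambda e^{-\Lambda}$. Let $a=b+h$, where $b,h\in L^p\cap L^q$ are complex and divergence free, $b$ is band-limited, and
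$$\sup_{|y|\le2\sqrt\Lambda}\|b[y]\|_\infty\le\Lambda^{-J-1},\qquad\|h\|_p\le\delta,\qquad\|h\|_q\le\Lambda^J\delta.$$
Then the Picard iterates $u^{(n)}(1)$ are entire. They converge uniformly on each tube $\{|y|\le r\}$ with $r<2\sqrt\Lambda$, and uniformly in such $a$. The limit satisfies $\operatorname{rad}_pu(1)\ge2\sqrt\Lambda$ and
$$\|u(1)[y]\|_\infty\le\Lambda\qquad\text{for }|y|\le2\sqrt{\Lambda-1}.$$

**Proof.** For $0<s\le1$ put $|f|_s=\|f\|_p+\|f\|_q+\sqrt s\,\|f\|_\infty$, so that $|fg|_s\le s^{-1/2}|f|_s|g|_s$. Put $\omega(D)=1+1/D$.

*Step 1: shifted kernels.* Let $t=s+\tau\le1$ and $A=|y|^2/4\tau$. We claim that
$$\big|(e^{\tau\Delta}\mathbb P\operatorname{div}H)[y]\big|_t\le C\tau^{-1/2}(1+A)^{1/2}e^A|H|_s.\tag{3.1}$$
Write $\mathcal K_\tau=G_{\tau_1}*\mathcal K_{\tau_2}$ with $\tau_2=\tau/(2+A)$ and $\tau_1=\tau-\tau_2\ge\tau/2$. Then $\|\mathcal K_{\tau_2}\|_1\le C\tau_2^{-1/2}$, and
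$$|G_{\tau_1}[y]|=e^{|y|^2/4\tau_1}G_{\tau_1}\le e^{A+1}G_{\tau_1}.$$
Since $q\ge d$, we also have $\|G_{\tau_1}*|F|\|_\infty\le C\min(s^{-1/2},\tau^{-1/2})|F|_s\le Ct^{-1/2}|F|_s$. This proves (3.1).

Let $\mathcal E$ be the class of fields that are entire in $x$ and satisfy $|f(s)[y]|_s\le C_fe^{C_f|y|^2/s}$ for $0<s\le1$. For $f,g\in\mathcal E$, shifting contours gives, with $\vartheta=s/t$,
$$B(f,g)(t)[y]=-\int_0^t\Big(e^{(t-s)\Delta}\mathbb P\big(\operatorname{div}(f\otimes g)(s)[\vartheta y]\big)\Big)[(1-\vartheta)y]\,ds.\tag{3.2}$$
By (3.1), $B(f,g)\in\mathcal E$. So all Picard iterates of data in $L^p\cap L^q$ lie in $\mathcal E$.

*Step 2: the gain from incompressibility.* Fix $s\in(0,1]$ and $\ell\ge2$, and write $L=|y|^2/4s$. Let $f,g$ be entire, with $\operatorname{div}f=0$ and
$$|f[y]|_s,\ |g[y]|_s\le e^L\omega(\ell-L)\qquad\text{whenever }L<\ell.$$
We claim that for each such $y$ there is a tensor $H$ with
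$$\operatorname{div}(f\otimes g)[y]=\operatorname{div}H,\qquad|H|_s\le Cs^{-1/2}(1+L)^{-1/2}e^{2L}\omega(\ell-L)^{3/2}.\tag{3.3}$$

Rotate so that $y=re_1$ with $r\ge0$, and abbreviate $\omega=\omega(\ell-L)$. For $j\ge2$, moving the $j$th complex coordinate by at most $\sqrt{2s/\omega}$ increases $L$ by at most $1/(2\omega)\le\frac12\min(1,\ell-L)$. Cauchy's formula therefore gives
$$|\partial_jf[y]|_s\le Cs^{-1/2}e^L\omega^{3/2},\qquad|\partial_j(f_jg)[y]|_s\le Cs^{-1}e^{2L}\omega^{5/2}\qquad(j\ge2).\tag{3.4}$$

For $(\alpha,\beta)=(1,\frac32)$ or $(2,\frac52)$ we have
$$\int_0^Le^{\alpha\lambda}\omega(\ell-\lambda)^\beta\frac{d\lambda}{\sqrt\lambda}\le C(1+L)^{-1/2}e^{\alpha L}\omega^{\beta-1}.\tag{3.5}$$
This is clear for $L\le1$. For $L>1$, the interval $[0,L/2]$ contributes at most $C\sqrt Le^{\alpha L/2}$. The rest contributes at most $CL^{-1/2}e^{\alpha L}\int_0^\infty e^{-x}\big(1+(\ell-L+x)^{-\beta}\big)dx$, and (3.5) follows.

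Every entire $F$ satisfies
$$F[re_1]=F[0]+i\int_0^r\partial_1F[r'e_1]\,dr',$$
and $dr'=\sqrt{s/\lambda}\,d\lambda$ for $\lambda=r'^2/4s$. Take $F=f_1$, so that $\partial_1F=-\sum_{j\ge2}\partial_jf_j$. By (3.4) and (3.5),
$$|f_1[y]|_s\le C(1+L)^{-1/2}e^L\omega^{1/2}.\tag{3.6}$$
Next take $F=\sum_{j\ge2}\partial_j(f_jg)$. This gives
$$\operatorname{div}(f\otimes g)[y]=\partial_1\Big((f_1g)[y]+i\int_0^rF[r'e_1]\,dr'\Big)+\sum_{j\ge2}\partial_j(f_jg)[0].$$
Now (3.4)–(3.6) give (3.3).

*Step 3: the bilinear estimate.* Put $\ell(s)=\Lambda(1+s)/2$. Let $\mu(s)=\Lambda^J$ for $s<\frac12$ and $\mu(s)=1$ for $s\ge\frac12$. For large $\Lambda$ we have $1\le\mu(s)^2\le e^{\Lambda(1-s)/2}$. Define
$$\|f\|_*=\sup\Big\{\frac{|f(s)[y]|_s}{\mu(s)\,e^L\,\omega(\ell(s)-L)}:\ 0<s\le1,\ L=\frac{|y|^2}{4s}<\ell(s)\Big\}.$$
We claim that, for $f,g\in\mathcal E$ with $\operatorname{div}f=0$,
$$\|B(f,g)\|_*\le C\Lambda^{-1}e^\Lambda\|f\|_*\|g\|_*.\tag{3.7}$$

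Assume $\|f\|_*=\|g\|_*=1$. Fix $(t,y)$, and put $L=|y|^2/4t$ and $D=\ell(t)-L\in(0,\Lambda]$. Put $s=\vartheta t$ and $r=\Lambda(1-\vartheta)$. Then $|\vartheta y|^2/4s=\vartheta L$, and
$$\ell(s)-\vartheta L=\vartheta D+r/2\ge(D+r)/4.$$
The remaining shift in (3.2) has $A=(1-\vartheta)L\le r$. By (3.1)–(3.3),
$$|B(f,g)(t)[y]|_t\le Ce^L\int_0^1\frac{(1+r)^{1/2}\,\omega(D+r)^{3/2}}{\sqrt{\vartheta(1-\vartheta)}}\cdot\frac{\mu(s)^2e^{\vartheta L}}{\sqrt{1+\vartheta L}}\,d\vartheta.$$
The function $e^x/\sqrt{1+x}$ is increasing for $x\ge0$, and $\vartheta L\le\Lambda(\vartheta+s)/2$. So the last factor is at most $e^{\Lambda-r/2}(1+\Lambda\vartheta/2)^{-1/2}$.

The range $\vartheta\le\frac12$ thus contributes at most $C\Lambda^{1/2}e^{3\Lambda/4}$ to the integral. The range $\vartheta\ge\frac12$ contributes at most
$$C\frac{e^\Lambda}\Lambda\int_0^\infty(1+r)^{1/2}e^{-r/2}\omega(D+r)^{3/2}\frac{dr}{\sqrt r}\le C\frac{e^\Lambda}\Lambda\,\omega(D),$$
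because $\int_0^\infty(D+r)^{-3/2}r^{-1/2}dr=2/D$. This proves (3.7).

Let $\|v\|_\circ$ be the supremum of $|v|$ over $0<s\le1$ and $|y|\le2\sqrt\Lambda$. Applying (3.1) and (3.2) directly to $H=(v\otimes f)[\vartheta y]$ and its transpose gives
$$\|B(v,f)\|_*+\|B(f,v)\|_*\le C\Lambda^{J+1/2}\|v\|_\circ\|f\|_*.\tag{3.8}$$

*Step 4: iteration.* Let $v^{(n)}$ be the Picard iterates of $b$. For fixed $y$, the $v^{(n)}[y]$ are the iterates of $b[y]$. Since $\|\mathcal K_\tau\|_1\le C\tau^{-1/2}$ and $\Lambda$ is large, they converge geometrically in $\|\cdot\|_\circ$, and
$$\|v^{(n)}\|_\circ\le2\Lambda^{-J-1},\qquad\|v^{(n)}(s)[y]\|_p\le2\|b[y]\|_p\quad(|y|\le2\sqrt\Lambda).$$
The divergence-free fields $w^{(n)}=u^{(n)}-v^{(n)}$ satisfy
$$w^{(n+1)}=e^{s\Delta}h+B(v^{(n)},w^{(n)})+B(w^{(n)},v^{(n)})+B(w^{(n)},w^{(n)}).$$
We have $|(e^{s\Delta}h)[y]|\le e^{|y|^2/4s}\,G_s*|h|$. Using only $\|h\|_p$ when $s\ge\frac12$, we get $\|e^{s\Delta}h\|_*\le C_0\delta$.

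For small $c_1$ and large $\Lambda$, (3.7) and (3.8) give $\|w^{(n)}\|_*\le2C_0\delta$ by induction. They also give
$$\|w^{(n+1)}-w^{(n)}\|_*\le\tfrac12\|w^{(n)}-w^{(n-1)}\|_*+C_\Lambda\|v^{(n)}-v^{(n-1)}\|_\circ.$$
So $w^{(n)}$ converges geometrically. The conclusions follow at $s=1$, where $\ell=\Lambda$ and $\mu=1$. ∎

**Proof of Theorem 3(a).** Let $q=\max(p,d)$, so that $H^{\gamma,p}\subset L^q$, and let $J=\gamma/2$. Fix $K_0\ge\Lambda_1$ and put $\Lambda=\Theta(t)+K_0$. As $t\to0$,
$$\Lambda e^{-\Lambda}\asymp t^\sigma\Lambda^{-\gamma/2},$$
with constants depending on $K_0$.

Put $M=\theta\sqrt{\Lambda/t}$, where $\theta>0$ is a small constant. With a smooth Fourier cutoff, split $a=a_{\rm lo}+a_{\rm hi}$, with spectra in $\{|\xi|\le2M\}$ and $\{|\xi|\ge M\}$. Put $b=S_ta_{\rm lo}$ and $h=S_ta_{\rm hi}$.

By Bernstein's inequality and the density of band-limited functions, $\|a_{\rm hi}\|_p=o(M^{-\gamma})$. If $p<d$, then $H^{\gamma,p}\subset H^{2\sigma,d}$ also gives $\|a_{\rm hi}\|_d=o(M^{-2\sigma})$. In all cases,
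$$\|h\|_p=o(t^\sigma\Lambda^{-\gamma/2})=o(\delta),\qquad\|h\|_q=o(t^\sigma)=o(\Lambda^J\delta).$$

For $|y|\le2\sqrt\Lambda$ we have $\|b[y]\|_\infty\le e^{4\theta\Lambda}\sqrt t\,\|a_{\rm lo}\|_\infty$. There are two cases.

- If $\sigma=0$, then $\Lambda$ is fixed, and $\|a_{\rm lo}\|_\infty=o(M)$ because $a\in L^d$. So this bound tends to $0$.
- If $\sigma>0$, then $a\in L^r$ for some finite $r>d$, and $\|a_{\rm lo}\|_\infty\le CM^{d/r}$. Choose $\theta$ with $8\theta\sigma<1-d/r$. The bound is then $O(t^c)$ for some $c>0$.

Proposition 4 therefore applies to $S_ta$ for small $t$. It gives $(\operatorname{rad}_pu(t))^2/4t\ge\Theta(t)+K_0$, and $K_0$ is arbitrarily large. ∎

## 4. A cascade for a complex wave packet

We use the following classical consequence of subharmonicity.

**Lemma 5.** Let $F$ be holomorphic with $|F|\le1$ on $\{z\in\mathbb C^m:\max|z_i|<2\}$. If $\max|z_i|\le1$, then
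$$\int_{[-1,1]^m}\log\frac1{|F(x)|}\,dx\le C_m\log\frac1{|F(z)|}.$$

**Proof.** Let $m=1$ and $F\not\equiv0$. By Riesz factorization, $-\log|F|=H+\sum_i\mathcal G(\cdot,w_i)$. Here $H\ge0$ is harmonic, the $w_i$ are the zeros of $F$, and
$$\mathcal G(z,w)=\tfrac12\log\Big(1+\frac{(4-|z|^2)(4-|w|^2)}{4|z-w|^2}\Big).$$
Harnack's inequality handles $H$. For the other terms, $\int_{-1}^1\mathcal G(x,w)\,dx\le C(2-|w|)\le C'\mathcal G(z,w)$. For general $m$, apply this in one variable at a time. ∎

Write $x=(x',x_d)$, and let $\eta\in\mathbb R^{d-1}$ and $\kappa\in\mathbb R$. Fix a nonzero radial function $\psi\ge0$ in $C_c^\infty(\mathbb R^d)$, supported in the unit ball. For $N\ge20$ and $\rho\in[\frac12,1]$ define
$$\phi_{N,\rho}(x)=iNe^{-N^2}\int\Big(-\frac{\kappa\eta}\rho,\ |\eta|^2\Big)\psi(\eta,\kappa-N)\,e^{i(\rho\eta\cdot x'+\kappa x_d)}\,d\eta\,d\kappa.$$
This field is divergence free, with spectrum in $\{|\xi|\le2N\}$. It equals $N^2e^{-N^2}e^{iNx_d}$ times a member of a bounded family of Schwartz functions. Hence
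$$\|\phi_{N,\rho}\|_r\le CN^2e^{-N^2}\qquad(1\le r\le\infty).\tag{4.1}$$

Define $U_1=e^{t\Delta}\phi_{N,\rho}$ and $U_k=\sum_{j+l=k}B(U_j,U_l)$, with $j,l\ge1$. Put $\beta_N=1$ if $d\ge3$, and $\beta_N=\log N$ if $d=2$.

**Proposition 6.** With $C$ independent of $N$ and $k$,
$$\int_{1/2}^1\log\big|e_d\cdot U_k(-2iNe_d,1)\big|\,d\rho\ge-Ck\beta_N\qquad(k\ge1).$$

**Proof.** *Step 1: the recursion.* Define $Z_k=(V_k,W_k)\in\mathbb C^{d-1}\times\mathbb C$ by
$$U_k(x,t)=iN\int\Big(\frac N\rho V_k,\ W_k\Big)(\eta,\kappa,t)\;e^{kN^2(t-1)-2N\kappa t}\,e^{i(\rho\eta\cdot x'+\kappa x_d)}\,d\eta\,d\kappa.$$
Then $Z_k$ is supported in $\Sigma_k=\{|\eta|\le k,\ |\kappa-kN|\le k\}$, and
$$e_d\cdot U_k(-2iNe_d,1)=iN\,I_k(\rho),\qquad I_k(\rho):=\int W_k(\eta,\kappa,1)\,d\eta\,d\kappa.$$
Put $E_k=\rho^2|\eta|^2+(\kappa-N)^2+(k-1)N^2$. Then
$$Z_1=e^{-tE_1}\big(-\kappa\eta/N,\ |\eta|^2\big)\,\psi(\eta,\kappa-N).$$
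For $k\ge2$ we have $Z_k|_{t=0}=0$, and the equation $(\partial_t-\Delta)U_k=-\mathbb P\sum U_j\cdot\nabla U_l$ becomes
$$(\partial_t+E_k)Z_k=N\,\Pi\sum_{j+l=k}\int\big(N\eta_2\cdot V_j+\kappa_2W_j\big)(\eta_1,\kappa_1)\;Z_l(\eta_2,\kappa_2)\,d\eta_1d\kappa_1.\tag{4.2}$$
Here $\eta_1+\eta_2=\eta$ and $\kappa_1+\kappa_2=\kappa$, and $\Pi$ is the Leray projector in these variables:
$$\Pi(V,W)=(V,W)-\frac{N\eta\cdot V+\kappa W}{\rho^2|\eta|^2+\kappa^2}\Big(\frac{\rho^2\eta}N,\ \kappa\Big).$$

*Step 2: continuation in $\rho$.* These formulas define $Z_k$ holomorphically for all complex $|\rho|<2$, and
$$N\eta\cdot V_k+\kappa W_k=0.\tag{4.3}$$
On $\Sigma_k$ we have $\|\Pi\|\le C$. Also $\operatorname{Re}E_1\ge-4$. For $k\ge2$ we have $\kappa-N\ge kN/3$, so $\operatorname{Re}E_k\ge k^2N^2/10$. The coefficients on the right of (4.2) are $O(kN^2)$.

Thus $z_k=\sup_{t\le1,|\rho|<2}\|Z_k\|_{L^1}$ satisfies $z_1\le C$ and $z_k\le C\sum_{j+l=k}z_jz_l$. Comparison with the Catalan numbers gives $z_k\le C^k$, with a larger $C$. Hence $I_k$ is holomorphic, and
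$$|I_k(\rho)|\le C^k\qquad(|\rho|<2).\tag{4.4}$$

*Step 3: positivity at $\rho=0$.* At $\rho=0$, the map $\Pi$ leaves $V$ unchanged, and $E_k$ does not depend on $\eta$. By induction, $V_k$ is equivariant and $W_k$ is invariant under the action of $O(d-1)$ on $\eta$. Put $g_k(\kappa,t)=\int W_k\,d\eta$. By symmetry and (4.3),
$$\int V_k\,d\eta=0,\qquad\int V_k\otimes\eta\,d\eta=-\frac{\kappa g_k}{N(d-1)}\,\mathrm{Id}.$$

Take the scalar product of the $V$-part of (4.2) with $\eta=\eta_1+\eta_2$, and integrate in $\eta$. The left side becomes $-\frac\kappa N(\partial_t+E_k)g_k$. Two of the four terms on the right vanish, because $\int V_j\,d\eta_1=\int V_l\,d\eta_2=0$. The other two are
$$N^2\iint(\eta_2\cdot V_j)(\eta_1\cdot V_l)\,d\eta_1d\eta_2=\frac{\kappa_1\kappa_2}{d-1}\,g_jg_l,$$
$$N\kappa_2\iint W_j\,(\eta_2\cdot V_l)\,d\eta_1d\eta_2=-\kappa_2^2\,g_jg_l.$$
After symmetrizing, we obtain the closed system
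$$(\partial_t+E_k)g_k=\frac N\kappa\sum_{j+l=k}\int\Big(\frac{(\kappa_1-\kappa_2)^2}2+\frac{d-2}{d-1}\kappa_1\kappa_2\Big)g_j(\kappa_1)g_l(\kappa_2)\,d\kappa_1.\tag{4.5}$$
Its kernel is nonnegative, since $\kappa_1,\kappa_2>0$. Moreover $g_1=e^{-t(\kappa-N)^2}\int|\eta|^2\psi(\eta,\kappa-N)\,d\eta\ge0$. So every $g_k$ is nonnegative.

*Step 4: an exponential lower bound.* Put $\tau_k=1-1/k$ and
$$m_k=\inf_{\tau_k\le t\le1}\int g_k(\kappa,t)\,d\kappa.$$
Then $m_1\ge c$. For $k\ge2$ and $t\ge\tau_k$, keep only the times $s\in[t-(kN)^{-2},t]\subset[\tau_{k-1},1]$ in Duhamel's formula for (4.5). Since $E_k\le2k^2N^2$, we have $e^{-(t-s)E_k}\ge e^{-2}$ for these $s$.

For $k=2$ and $d\ge3$, the term $\kappa_1\kappa_2$ gives $m_2\ge c$. For $k=2$ and $d=2$, the term $(\kappa_1-\kappa_2)^2$ gives $m_2\ge cN^{-2}$.

For $k\ge3$, keep only $j=\lfloor k/3\rfloor$ and $l=k-j$. Then $\kappa_2-\kappa_1\ge kN/4$, so the kernel, including the factor $N/\kappa$, is at least $ckN^2$. Hence
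$$m_k\ge\frac{c_0}k\,m_jm_l$$
for an absolute constant $c_0\in(0,1)$. Since $jl\ge k^2/8$, the numbers $\tilde m_k=c_0m_k/(8k)$ satisfy $\tilde m_k\ge\tilde m_j\tilde m_l$. By induction, $\tilde m_k\ge\min(\tilde m_1,\tilde m_2^{1/2})^k$. Therefore
$$I_k(0)\ge m_k\ge e^{-Ck\beta_N}.$$
By (4.4), Lemma 5 applies to $I_k/C^k$ at $z=0$, and this proves the proposition. ∎

## 5. Passing to real solutions

Fix $q\in[d,\infty)$, and use Proposition 4 with $p=q$, $J=0$ and $\Lambda=N^2+1$, where $N$ is large. By (4.1) there is a constant $c_2>0$ such that $\varphi=\varphi_{N,\rho}:=c_2\phi_{N,\rho}$ satisfies $\|\varphi\|_q\le\delta/8$.

Call $a_*$ an *admissible background* if $a_*=b+h$, where $b,h\in L^q$ are real and divergence free, $b$ is band-limited, and
$$\sup_{|y|\le2\sqrt\Lambda}\|b[y]\|_\infty\le\frac1{2\Lambda},\qquad\|h\|_q\le\frac\delta4.$$
For $z\in\mathbb C^3$ with $\max|z_i|<2$, the datum
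$$a_{\rho,z}=z_1\operatorname{Re}\varphi+z_2\operatorname{Im}\varphi+z_3a_*$$
satisfies the hypotheses of Proposition 4. It is real when $z$ is real. Let $u_{\rho,z}(1)$ be the limit of its Picard iterates at time $1$.

Let $D_d=-i\partial_d$. For $\Psi\in C_c^\infty(\mathbb R)$, $R>0$ and $0\le r<\operatorname{rad}f$, we have
$$\|\Psi(D_d/R)\|_{L^\infty\to L^\infty}\le C\|\Psi\|_{H^1},\qquad\Psi(D_d)\big(f[-re_d]\big)=\big(\Psi(D_d)e^{rD_d}\big)f.\tag{5.1}$$
The first statement is the usual $L^1$ bound for the kernel. The second is a contour shift.

Fix $\chi\in C_c^\infty((\frac12,2))$ with $\chi=1$ on $[\frac34,\frac54]$, and define
$$F_k(\rho,z)=\frac1{C_\chi\Lambda}\,\chi\Big(\frac{D_d}{kN}\Big)\Big(e_d\cdot u_{\rho,z}(1)[-2Ne_d]\Big)\Big|_{x=0}.$$
By Proposition 4 and (5.1), we can fix $C_\chi$ so that $|F_k|\le1$. The Picard iterates are polynomials in $z$, are continuous in the datum, and converge uniformly. So $F_k$ is holomorphic in $z$ and continuous in the datum. Put
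$$Y(\rho,z)=\liminf_{k\to\infty}\frac1k\log\frac1{|F_k(\rho,z)|}\in[0,\infty].$$

**Proposition 7.** Let $\mathcal Q=[\frac12,1]\times[-1,1]^3$. With $C$ independent of $N$, $k$ and $a_*$,
$$\int_{\mathcal Q}\log\frac1{|F_k|}\le C(k\beta_N+\log N),\qquad\int_{\mathcal Q}Y\le C\beta_N.\tag{5.2}$$
Moreover,
$$\operatorname{rad}u_{\rho,z}(1)\le2N+\frac{2Y(\rho,z)}N.\tag{5.3}$$

**Proof.** For $z=(\lambda,i\lambda,0)$ the datum is $\lambda\varphi$. For $n\ge k$, the coefficient of $\lambda^k$ in its $n$th Picard iterate is $c_2^kU_k$. The multiplier $\chi(D_d/kN)$ leaves $U_k$ unchanged. By Cauchy's estimate,
$$\max_{|\lambda|=1}\big|F_k(\rho,(\lambda,i\lambda,0))\big|\ge\frac{c_2^k}{C_\chi\Lambda}\,\big|e_d\cdot U_k(-2iNe_d,1)\big|.$$
For each $\rho$, apply Lemma 5 to $F_k(\rho,\cdot)$ at a point where this maximum is attained. Then integrate in $\rho$ and use Proposition 6. This gives the first bound in (5.2), and Fatou's lemma gives the second.

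Suppose that $\operatorname{rad}u_{\rho,z}(1)>2N+r$ with $r>0$. By (5.1), $C_\chi\Lambda F_k$ is the value at $0$ of $\chi(D_d/kN)e^{-rD_d}$ applied to the bounded function $e_d\cdot u_{\rho,z}(1)[-(2N+r)e_d]$. Hence
$$|F_k|\le C'(1+rkN)e^{-rkN/2},$$
with $C'$ independent of $k$. So $Y\ge rN/2$, which proves (5.3). ∎

## 6. Proofs of Theorems 1 and 2

In this section $q=d$ and $a_*=0$. Given small $\varepsilon$, let $\Lambda=N^2+1$ be the large root of $c_1\Lambda e^{-\Lambda}=\varepsilon$. Then
$$\Lambda=\log\tfrac1\varepsilon+\log\log\tfrac1\varepsilon+O(1).$$
For $(\rho,z)\in\mathcal Q$, the datum $a_{\rho,z}$ is real, band-limited and Schwartz, with $L^d$ norm at most $\varepsilon$.

**Proof of Theorem 2.** By scaling, we may take $t=1$. Proposition 4 with $b=0$ gives $(\operatorname{rad}u(1))^2/4\ge\Lambda$ whenever $\|a\|_d\le\varepsilon$.

By (5.2), some $(\rho,z)\in\mathcal Q$ has $Y\le C\beta_N$. For this datum, (5.3) gives
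$$(\operatorname{rad}u(1))^2/4\le(N+Y/N)^2\le\Lambda+C\beta_N.\qquad∎$$

We will use the Gagliardo–Nirenberg inequality on the $(P-1)$-dimensional slab $\mathcal S=\mathbb R^d\times(\frac12,2)$:
$$\|f\|_{L^\infty(\mathcal S)}\le C\|f\|_{L^P(\mathcal S)}^{1/P}\|f\|_{W^{1,P}(\mathcal S)}^{1-1/P}.\tag{6.1}$$

**Proof of Theorem 1(c).** By scaling and monotonicity in $T$, we may take $T=2$. Choose a datum as above with $\operatorname{rad}u(1)<\infty$. Suppose that $([u]_{0,n,2}/n!)^{1/n}\to0$. Then (6.1) and part (a) give
$$\Big(\max_{|\alpha|=n}\|\partial^\alpha u(1)\|_\infty/n!\Big)^{1/n}\to0.$$
This forces $\operatorname{rad}u(1)=\infty$, a contradiction. ∎

**The lower bound in Theorem 1(b).**

*Reduction to $m=0$.* Let $\lambda\ge0$, and suppose that $t^\lambda f$ and $t^{\lambda+1}\partial_tf$ lie in $L^P(\mathbb R^d\times(0,\infty))$. Integration by parts in $t$ gives Hardy's inequality
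$$(\lambda+1/P)\|t^\lambda f\|_{L^P}\le\|t^{\lambda+1}\partial_tf\|_{L^P}.$$
By (2.3) we may apply it with $\lambda=j+n/2$ for $0\le j<m$. This gives $[u]_{m,n,\infty}\ge P^{-m}m!\,[u]_{0,n,\infty}$.

*The range $n\le c_*\log(1/\varepsilon)$.* Fix a real Schwartz datum $a_0$ with $\|a_0\|_d=1$ and spectrum in $\{|\xi_d|\ge1,\ |\xi|\le2\}$. Then
$$\langle\partial_d^ne^{t\Delta}a_0,\partial_d^na_0\rangle\ge e^{-4t}\|a_0\|_2^2,\qquad\|\partial_d^na_0\|_{P'}\le C2^n.$$
By Hölder's inequality and integration over $t\in[n,n+1]$, we get $[e^{t\Delta}a_0]_{0,n,\infty}\ge c^{n+1}n^{n/2}$.

For $n\le\log(1/\varepsilon)$ we have $\Omega_n\le2^nn^{n/2}$. So for $a=\varepsilon a_0$, (2.3) gives
$$[u]_{0,n,\infty}\ge\varepsilon\,n^{n/2}\big(c^{n+1}-\varepsilon C^{n+1}\big).$$
This is the required bound for $n\le c_*\log(1/\varepsilon)$, provided $c_*$ and $\varepsilon_0$ are small.

*The range $n>c_*\log(1/\varepsilon)$.* Here $N^2\le Cn$ and $\Omega_n\le C^n(n/N)^n$. Take $k=\lceil n/N^2\rceil$, so that $n\le kN^2\le Cn$. By (5.2), some $(\rho,z)\in\mathcal Q$ has $|F_k|\ge e^{-Cn}$. Let $u$ be the corresponding solution.

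Apply (5.1) with the symbol $\chi(\xi)e^{2kN^2\xi}\xi^{-n}$, whose $H^1$ norm is at most $e^{Cn}$. This gives
$$|F_k|\le e^{Cn}(kN)^{-n}\|\partial_d^nu(1)\|_\infty.$$
Hence $\|\partial_d^nu(1)\|_\infty\ge C^{-n}(n/N)^n$. On the other hand, (2.3) gives $\|\partial_d^nu\|_{W^{1,P}(\mathcal S)}\le C^n(n/N)^n$.

By (6.1), $\|\partial_d^nu\|_{L^P(\mathcal S)}\ge C^{-n}(n/N)^n$ with a larger $C$. Enlarging $C$ again, we conclude that $[u]_{0,n,\infty}\ge C^{-n}\Omega_n\ge C^{-n}\varepsilon\,\Omega_n$. ∎

## 7. Proof of Theorem 3(b)

Let $q=\max(p,d)$. We superpose packets at widely separated scales, with random parameters. Let $\nu,\rho_j$ be uniform on $[\frac12,1]$ and let $X_j,X_j'$ be uniform on $[-1,1]$, all independent.

We will choose deterministic $\varepsilon_j,t_j\in(0,1)$, each at most half of its predecessor, with $\varepsilon_1$ small. Let $N_j$ be the large root of
$$N_j^{2+\gamma}e^{-N_j^2}=\varepsilon_jt_j^\sigma.$$
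Put $\Lambda_j=N_j^2+1$ and $\delta_j=c_1\Lambda_je^{-\Lambda_j}$, as in §5. Define
$$a_j=S_{1/t_j}\big(X_j\operatorname{Re}\varphi_{N_j,\rho_j}+X_j'\operatorname{Im}\varphi_{N_j,\rho_j}\big),\qquad a=\nu\sum_ja_j.$$
By (4.1) and Bernstein's inequality,
$$\|a_j\|_{H^{\gamma,p}}\le Ct_j^{-\sigma}N_j^{2+\gamma}e^{-N_j^2}=C\varepsilon_j.$$
So $a$ is real, divergence free and in $H^{\gamma,p}$.

Choose the numbers in the order $\varepsilon_1,t_1,\varepsilon_2,t_2,\dots$, so that the following three conditions hold for all values of the random parameters.

1. $N_j^2+j\le\Theta(t_j)+K(t_j)$. This holds for small $t_j$, because for fixed $\varepsilon_j$ the difference $N_j^2-\Theta(t_j)$ stays bounded as $t_j\to0$.

2. The field $b_j=S_{t_j}\sum_{i<j}a_i$ satisfies $\|b_j[y]\|_\infty\le1/(2\Lambda_j)$ for $|y|\le2\sqrt{\Lambda_j}$. This holds for small $t_j$, because $\|b_j[y]\|_\infty\le C_j\sqrt{t_j}\exp(C_j\sqrt{t_j}\,|y|)$ with $C_j$ independent of $t_j$, while $\Lambda_j=O(|\log t_j|)$.

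3. The field $h_j=S_{t_j}\sum_{i>j}a_i$ satisfies $\|h_j\|_q\le\delta_j/4$. This holds for small $\varepsilon_{j+1}$, because $\|h_j\|_q\le C\varepsilon_{j+1}$.

Thus $b_j+h_j$ is an admissible background for $N_j$, and
$$S_{t_j}a=a_{\rho_j,z}\qquad\text{with }z=(\nu X_j,\nu X_j',\nu).$$
Let $Y_j$ be the corresponding value of $Y$. The pair $(\rho_j,z)$ is independent of the background, and it has a density on $\mathcal Q$ bounded by $4$. Since $d\ge3$, (5.2) gives $\mathbb EY_j\le C$ for all $j$.

By Fatou's lemma, $\liminf_jY_j<\infty$ almost surely. Fix such an outcome. The mild solution $u$ with datum $a$ exists up to time $t_j$ for all large $j$. By (5.3) and condition 1, for infinitely many $j$,
$$\frac{(\operatorname{rad}u(t_j))^2}{4t_j}\le\Big(N_j+\frac{Y_j}{N_j}\Big)^2\le N_j^2+j\le\Theta(t_j)+K(t_j).$$
Passing to this subsequence completes the proof. ∎

## References

[A] S. Angenent, *Nonlinear analytic semiflows*, Proc. Roy. Soc. Edinburgh A 115 (1990).

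[CGZ] J.-Y. Chemin, I. Gallagher, P. Zhang, *On the radius of analyticity of solutions to semi-linear parabolic systems*, arXiv:2004.03908.

[CLNZ] K. Chen, H. Li, Q.-H. Nguyen, P. Zhang, *Failure of analyticity-radius growth in energy-canceling fluid models*, arXiv:2609.05023.

[DD] H. Dong, D. Du, *On the local smoothness of solutions of the Navier–Stokes equations*, arXiv:math/0502104.

[DZ] H. Dong, Q. S. Zhang, *Time analyticity for the heat equation and Navier–Stokes equations*, arXiv:1907.01687.

[G] Y. Giga, *Solutions for semilinear parabolic equations in $L^p$ and regularity of weak solutions of the Navier–Stokes system*, J. Differential Equations 62 (1986).

[GK] Z. Grujić, I. Kukavica, *Space analyticity for the Navier–Stokes and related equations with initial data in $L^p$*, J. Funct. Anal. 152 (1998).

[GPS] P. Germain, N. Pavlović, G. Staffilani, *Regularity of solutions to the Navier–Stokes equations evolving from small data in $BMO^{-1}$*, arXiv:math/0609781.

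[GS] Y. Giga, O. Sawada, *On regularizing-decay rate estimates for solutions to the Navier–Stokes initial value problem*, in Nonlinear Analysis and Applications, Kluwer, 2003.

[HS] I. Herbst, E. Skibsted, *Analyticity estimates for the Navier–Stokes equations*, arXiv:0907.4351.

[HZ] R. Hu, P. Zhang, *On the radius of analyticity of solutions to 3D Navier–Stokes system with initial data in $L^p$*, Chinese Ann. Math. Ser. B 43 (2022).

[K] T. Kato, *Strong $L^p$-solutions of the Navier–Stokes equation in $\mathbb R^m$, with applications to weak solutions*, Math. Z. 187 (1984).

[LS] D. Li, Ya. G. Sinai, *Blow ups of complex solutions of the 3D Navier–Stokes system and renormalization group method*, J. Eur. Math. Soc. 10 (2008).

[LZ] D. Li, P. Zhang, *On the refined analyticity radius of 3-D generalized Navier–Stokes equations*, arXiv:2406.10865.

[M] S. Montgomery-Smith, *Finite time blow up for a Navier–Stokes like equation*, Proc. Amer. Math. Soc. 129 (2001).

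[PJ] I. Proudman, K. Johnson, *Boundary-layer growth near a rear stagnation point*, J. Fluid Mech. 12 (1962).

[PMFB] W. Pauls, T. Matsumoto, U. Frisch, J. Bec, *Nature of complex singularities for the 2D Euler equation*, arXiv:nlin/0510059.

[WGX] C. Wang, Y. Gao, X. Xue, *Joint space-time analyticity of mild solutions to the Navier–Stokes equations*, arXiv:2112.03079.

[Z] P. Zhang, *On the instantaneous radius of analyticity of $L^p$ solutions to 3D Navier–Stokes system*, Math. Z. 304 (2023).
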